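\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Loss of strict separation]{LOSS OF STRICT SEPARATION IN MULTI-COMPONENT NONLOCAL CAHN-HILLIARD EQUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlocal Cahn-Hilliard system for $N$ species with the Boltzmann-Gibbs entropy and a constant mobility matrix. For two species, solutions are known to separate from the pure phases in dimensions two and three. We prove that this fails in dimension three for every $N\ge4$. There are mobility matrices such that, in every smooth bounded domain and for every smooth interaction kernel, some smooth and strictly separated initial datum generates a solution in which $N-1$ concentrations vanish at an interior point in finite time. The chemical potential and the concentration gradient blow up, and the H\"older exponent of the final state can be arbitrarily small. In dimension two, by contrast, classical solutions are uniformly separated for every $N$ and every mobility. The main step is the construction of backward self-similar solutions to a system of three logarithmic diffusion equations.
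\end{abstract}

\maketitle

\section{Introduction}

In diffuse interface models of phase separation, the logarithmic mixing entropy keeps the concentrations in their physical range. The \emph{strict separation property} says that, after any positive time, they also stay at a positive distance from zero. When it holds, the entropy can be treated as a smooth function. This is the usual route to higher regularity, exponential attractors and convergence to equilibrium.

For the local Cahn-Hilliard equation the property is known in dimension two \cite{MZ} and is open in dimension three. The situation is better for second-order models. For the binary nonlocal Cahn-Hilliard equation, which originates in \cite{GL}, separation with constant mobility was proved in dimension two by Gal, Giorgini and Grasselli \cite{GGG}. The three-dimensional problem was solved by Poiatti \cite{P} (see also \cite{Gi,GaP}). For mixtures of $N$ species, the local system goes back to \cite{EL} and its separation in dimension two is proved in \cite{GGPS}. Grasselli and Poiatti \cite{GP} obtained instantaneous separation in dimension three for the multi-component conserved Allen-Cahn system, with a mobility which is a multiple of the identity on the tangent space to the Gibbs simplex. Existence for a multi-component nonlocal system with degenerate mobility is proved in \cite{DMPZ}.

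In view of \cite{P} and \cite{GP}, it is natural to ask whether the entropy enforces separation in dimension three for the multi-component nonlocal Cahn-Hilliard system. The free energy is
\[
\mathcal E(u)=\int_\Omega\sum_{i=1}^N u_i\ln u_i\,dx-\frac12\int_\Omega(\J*u)\cdot u\,dx,\qquad \sum_{i=1}^Nu_i=1,
\]
where the temperature has been absorbed in the kernel $\J$ and in the time scale. The problem reads
\begin{equation}\label{syst}
\begin{cases}
\partial_tu=\al\Delta w&\text{in }\Omega\times(0,T),\\
w=\PP(\ln u-\J*u)&\text{in }\Omega\times(0,T),\\
\partial_{\mathbf n}w=0&\text{on }\partial\Omega\times(0,T),\\
u(0)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
Here $\PP$ is the orthogonal projection onto the vectors with zero sum, and $\al$ is a constant mobility matrix satisfying the basic assumption (\textbf{M0}) of \cite{GP}. For $N=2$ this is the equation studied in \cite{P}.

We show that the answer is negative. To our knowledge, this is the first example in which a smooth, separated solution of a Cahn-Hilliard system with the Boltzmann-Gibbs entropy and constant mobility loses separation at an interior point. It occurs for every smooth kernel, including $\J=0$, when the free energy is strictly convex. Hence the three-dimensional theory of \cite{P} does not extend to general mixtures. We also prove that the phenomenon cannot occur in dimension two.

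For $\J=0$, problem \eqref{syst} is a system of the form $\partial_tu=\Delta\nabla\Phi(u)$. Everywhere regularity for such systems is proved in \cite{T} for radial $\Phi$. Singularities for other parabolic systems were found in \cite{SJ,Mo} by fitting the coefficients to a prescribed solution. That method is not available here, since the nonlinearity is fixed and only a constant matrix can be chosen.

The mechanism involves three dilute species. The first forms a shrinking droplet, which emits mass. Through weak cross-diffusion, the droplet lowers the density of the second species near its center, and it sustains a larger shrinking droplet of the third. A droplet alone cannot shrink in this way, because the emitted mass raises the surrounding density. In our solution, the effect of the first droplet on its surroundings is compensated by the flux of the third species, and that of the third by the flux of the second. These requirements give four scalar conditions, which we solve for four entries of the coupling matrix.

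The paper is organized as follows. Section~2 contains the notation and the assumptions, and Section~3 the main results. The self-similar solution is constructed in Section~4 and is placed in a bounded domain in Section~5. Section~6 deals with dimension two.

\section{The mathematical framework}

Let $\Omega\subset\R^d$ be a smooth bounded domain. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$, and $\overline f$ for the mean of $f$. Products, logarithms and exponentials of vectors are taken componentwise, and $\one=(1,\dots,1)$. The notation $A\asymp B$ means $cB\le A\le CB$ with positive constants $c,C$. We set
\[
\mathbf G=\{z\in\R^N: z_i\ge0,\ \one\cdot z=1\},\qquad T\Sigma=\{z\in\R^N:\one\cdot z=0\},
\]
and $\J*u(x)=\int_\Omega\J(x-y)u(y)\,dy$. We assume that
\begin{itemize}
\item[(\textbf{M0})] $\al\in\R^{N\times N}$ is symmetric, $\al\one=0$, and $\al$ is positive definite on $T\Sigma$;
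\item[(\textbf{J})] $\J\in C^\infty(\R^d;\R^{N\times N})$ and $\J(-x)=\J(x)^T$.
\end{itemize}

A \emph{classical solution} on $[0,T)$ is a solution $u\in C^\infty(\overline\Omega\times[0,T);\mathbf G)$ with positive components. A \emph{weak solution} takes values in $\mathbf G$, is positive almost everywhere, and satisfies \eqref{syst} variationally with $w\in L^2(0,T;H^1(\Omega))$.

Weak solutions are unique. Indeed, let $z$ be the difference of two of them with the same datum, and let $\|z\|_*^2=(z,(-\al\Delta)^{-1}z)$, with Neumann conditions. Since the entropy is uniformly convex on $\mathbf G$,
\[
\tfrac12\tfrac{d}{dt}\|z\|_*^2+\|z\|^2\le(\J*z,z)\le C\|z\|\,\|z\|_*,
\]
and Gronwall's Lemma gives $z=0$.

We shall use the $L^p$ and Schauder estimates for linear parabolic systems \cite[Ch.~VII]{LSU}, for operators $\partial_t-\mathbf A(x,t)\Delta$ with H\"older continuous coefficients, in the interior or with Neumann conditions. The matrix $\mathbf A$ will be a product of two symmetric positive definite matrices, so that the parabolicity and complementing conditions hold. We also use the embedding of $W^{2,1}_6$ in three space dimensions, which controls a function and its spatial gradient in a H\"older norm.

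\section{Main results}

\subsection{Loss of separation in dimension three}

\begin{theorem}\label{main}
Let $d=3$ and $N\ge4$. For every sufficiently small $\kappa>0$ there is a matrix $\al$ satisfying \emph{(\textbf{M0})} with the following property. For every smooth bounded domain $\Omega$, every $x_0\in\Omega$ and every $\J$ satisfying \emph{(\textbf{J})}, there are $T>0$ and a classical solution to \eqref{syst} on $[0,T)$ such that
\begin{equation}\label{rate}
u_i(x,t)\asymp\Big(|x-x_0|+(T-t)^{\frac1{2+\kappa}}\Big)^{\kappa}\quad(i=1,\dots,N-1),\qquad u_N(x,t)\ge\tfrac12,
\end{equation}
for all $(x,t)\in\overline\Omega\times[0,T)$.
\end{theorem}

\begin{remark}
The datum $u_0$ is smooth and strictly separated. By uniqueness, any weak solution starting from $u_0$ coincides with $u$ on $[0,T)$, so it is not separated on $(\tau,\infty)$ for any $\tau<T$. By \eqref{rate}, $\|w(t)\|_{L^\infty}$ grows like $|\ln(T-t)|$ as $t\uparrow T$, and the $C^\sigma$ norm of $u(t)$ blows up for every $\sigma>\kappa$.
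\end{remark}

The singularity is modeled on the following solution.

\begin{theorem}\label{profile}
For every sufficiently small $\kappa>0$ there are a symmetric positive definite matrix $\B\in\R^{3\times3}$ and a smooth radial function $V:\R^3\to(0,\infty)^3$ such that
\begin{equation}\label{prof}
y\cdot\nabla V-\kappa V=\B\Delta\ln V,\qquad V_i\asymp(1+|y|)^\kappa,\qquad |y\cdot\nabla V-\kappa V|\le C(1+|y|)^{-2}.
\end{equation}
Moreover, $B_{ij}^2/(B_{ii}B_{jj})\to0$ as $\kappa\to0$ for $i\ne j$.
\end{theorem}

With $m=2+\kappa$ and $L(t)=(-mt)^{1/m}$, the function
\begin{equation}\label{vbar}
v^*(x,t)=L(t)^\kappa\,V\big(x/L(t)\big)
\end{equation}
solves $\partial_tv^*=\B\Delta\ln v^*$ in $\R^3\times(-\infty,0)$ and tends to zero at the origin as $t\uparrow0$.

\subsection{Separation in dimension two}

\begin{theorem}\label{twoD}
Let $d=2$ and $N\ge2$, and assume \emph{(\textbf{M0})} and \emph{(\textbf{J})}. For all $\tau,m_0>0$ there is $\delta>0$, depending only on $\tau,m_0,\Omega,\al,\J$, such that every classical solution on $[0,T)$, $T\le\infty$, with $\min_i\overline u_{0,i}\ge m_0$ satisfies
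\[
u_i\ge\delta\quad\text{in }\overline\Omega\times[\tau,T),\qquad i=1,\dots,N.
\]
\end{theorem}

\begin{remark}
Our mobility has a positive off-diagonal entry, and this is unavoidable for radial self-similar solutions. Indeed, suppose that $B_{ij}\le0$ for $i\neq j$. Then $\B^{-1}$ has nonnegative entries. For a radial solution of the equation in \eqref{prof}, the function $Q=-r^2\B(\ln V)'$ satisfies $Q'=rV(\kappa r\one+\B^{-1}Q)$ and $Q(0)=0$. Thus $Q\ge0$, and $V$ cannot grow. We therefore do not settle the three-dimensional problem for the special mobility (\textbf{M1}) of \cite{GP}, nor for $N=3$. We make no claim about the local Cahn-Hilliard equation.
\end{remark}

\section{Proof of Theorem \ref{profile}}

In this section $\kappa$ is small, all constants are independent of $\kappa$ unless otherwise stated, and $o(1)$ refers to $\kappa\to0$. We set
\[
R_0=\sqrt{2\ln(1/\kappa)},\qquad h=\kappa^\vartheta,\qquad R=h^{-2},
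\]
where $\vartheta\in(0,1/100]$ is an absolute constant, fixed in Lemma \ref{first}. Note that $R_0=h^{o(1)}$.

For positive parameters $a,b,k,q$, let
\begin{equation}\label{K}
K=\begin{pmatrix}1&-h^2&-k\\-a&1&\delta\\-b&q&1\end{pmatrix},\qquad\delta=\frac{aqk}{h^2b},\qquad D=\operatorname{diag}\Big(1,\frac a{h^2},\frac bk\Big).
\end{equation}
Then $KD$ is symmetric. We look for a solution on $[0,\infty)$ to
\begin{equation}\label{ode}
Q_i'=rU_i\big(\kappa r+(KQ)_i\big),\qquad(\ln U_i)'=-\frac{(KQ)_i}{r^2},\qquad Q(0)=0,\quad U(0)=(1,\vartheta,3\vartheta).
\end{equation}
Setting $F_i=\kappa r+\sum_{j\ne i}K_{ij}Q_j$, each pair $(Q_i,U_i)$ solves a system of the form
\begin{equation}\label{sc}
Q'=rU(Q+F),\qquad(\ln U)'=-\frac{Q+F-\kappa r}{r^2}.
\end{equation}
For any $F$, the solutions to \eqref{sc} satisfy
\begin{equation}\label{mass}
(Q+r^3U)'=(3+\kappa)r^2U.
\end{equation}

\subsection{Three scalar lemmas}

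The first lemma is used where $U$ varies slowly. We call a positive continuous function $U$ on $[r_0,\infty)$ \emph{admissible} if $r_0^2U(r_0)\le1$ and
\[
|\ln U(r)-\ln U(r')|\le1+\tfrac12|\ln(r/r')|\qquad\forall\,r,r'>r_0.
\]
To such a function we associate a point $r_*$ with $r_*^2U(r_*)=1$, the function $E(r)=\exp(-\int_{r_0}^rsU(s)\,ds)$ and the probability measure $d\pi=-dE$ on $(r_0,\infty)$.

\begin{lemma}\label{lin}
Let $U$ be admissible. Then $\int r\,d\pi\asymp r_*$ and
\begin{equation}\label{tail}
E(sr)\le E(r)\exp\big(-c\,r^2U(r)(s^{3/2}-1)\big)\qquad\forall\,s\ge1.
\end{equation}
If $F$ is piecewise continuous and $|F|\le A+Br$, then
\begin{equation}\label{formula}
Q(r)=-\frac1{E(r)}\int_r^\infty F\,d\pi=\frac1{E(r)}\Big(Q(r_0)+\int_{r_0}^rF\,d\pi\Big)
\end{equation}
solves $Q'=rU(Q+F)$ with $Q(r_0)=-\int F\,d\pi$. Moreover,
\begin{align}
|Q(r)|&\le A+CB(r+r_*)&&\text{for }r\ge r_0,\label{back}\\
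|Q(r)|&\le C|Q(r_0)|+Cr^2U(r)\sup_{[r_0,r]}|F|&&\text{for }r_0\le r\le r_*.\label{forw}
\end{align}
\end{lemma}

\begin{proof}
The function $W=r^2U$ satisfies $W(sr)\ge e^{-1}s^{3/2}W(r)$ for $s\ge1$. This gives \eqref{tail}, as well as $\int_{r_0}^rsU\,ds\le CW(r)$. Hence $E\ge c$ on $[r_0,r_*]$, and the mean of $\pi$ conditioned to $(r,\infty)$ is at most $C(r+r_*)$. The two expressions in \eqref{formula} now give \eqref{back} and \eqref{forw}.
\end{proof}

The second lemma describes the edge of a droplet.

\begin{lemma}\label{front}
Let $c_0\in(0,1)$. Let $r_1$ be large enough, depending on $c_0$, and let $r_2\ge2r_1$ satisfy $r_2^3\le e^{c_0r_1^2/32}$. Assume that $c_0\le U(r_1)\le c_0^{-1}$, that $c_0\le Q(r_1)\le r_1^3$, and that $F$ is continuous with
\[
|F|+|F-\kappa r|\le\tfrac12Q(r_1)\ \text{ on }[r_1,2r_1],\qquad\int_{2r_1}^{r_2}\frac{|F-\kappa r|}{r^2}\,dr\le1.
\]
Then the solution to \eqref{sc} exists on $[r_1,r_2]$, where $0<Q\le Cr_1^3$ and $U\le C$. On $[2r_1,r_2]$ it satisfies $Q\asymp r_1^3$ and $r^3U\le C$. The constants depend only on $c_0$.
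\end{lemma}

\begin{proof}
On $[r_1,2r_1]$ the inequality $Q\ge Q(r_1)$ is preserved. Hence $Q'\ge rUQ/2$ and $(\ln U)'\le-Q/(2r^2)$ there. By \eqref{mass},
\[
c_0r_1^3\le Q+r^3U\le Cr_1^3.
\]
As long as $Q\le c_0r_1^3/2$, it follows that $Q'\ge c_0r_1Q/16$. Therefore $Q\ge c_0r_1^3/2$ on $[3r_1/2,2r_1]$, and
\[
U(2r_1)\le c_0^{-1}e^{-c_0r_1^2/32}\le c_0^{-1}r_2^{-3}.
\]
For $r\ge2r_1$, as long as $Q\ge0$, we have $U\le eU(2r_1)$. Then \eqref{mass} gives $|Q-Q(2r_1)|\le C$, so $Q$ stays positive up to $r_2$.
\end{proof}

The third lemma describes the droplet of the first species.

\begin{lemma}\label{first}
The constant $\vartheta$ can be chosen so that the following holds. Let $F$ be continuous, with $|F-\kappa r|\le\frac\kappa2\min(r,r^2)$ on $[0,R/2]$. Then \eqref{sc} has a unique solution on $[0,R/2]$ with $Q(0)=0$ and $U(0)=1$. The function $Q$ is increasing, $Q\le C\kappa r^3$ on $[0,1]$, and
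\begin{equation}\label{exit}
Q(R/2)\asymp R_0^3,\qquad U(R/2)\asymp\kappa^2R_0^{-6}.
\end{equation}
Moreover, for $\theta\in\{\vartheta,2\vartheta,3\vartheta\}$,
\begin{equation}\label{aver}
c\kappa^\theta\le\int_0^{R/2}Q(r)\,re^{-\theta r^2/2}\,dr\le CR_0^3\kappa^\theta.
\end{equation}
\end{lemma}

\begin{proof}
Near $r=0$, the integral form of \eqref{sc} is a contraction for the unknowns $Q/r^2$ and $\ln U$. Since $F>0$, the function $Q$ is positive and increasing. Hence $U\le1+C\kappa\ln R_0$ on $[0,R_0]$. The formula
\[
Q(r)=\int_0^rsU(s)F(s)\exp\Big(\int_s^rtU(t)\,dt\Big)ds
\]
then gives $Q\le C\kappa e^{r^2/2}\min(1,r^3)$ there. Since $\kappa e^{R_0^2/2}=1$, we infer that $\int_0^{R_0}Qr^{-2}dr\le CR_0^{-3}$, so $|U-1|\le CR_0^{-3}$ on $[0,R_0]$. Using the formula again, we obtain
\begin{equation}\label{gauss}
Q\asymp\kappa e^{r^2/2}\quad\text{on }[1,R_0],
\end{equation}
with absolute constants.

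We apply Lemma \ref{front} with $r_1=R_0$, $r_2=R/2$ and an absolute constant $c_0$. The condition on $r_2$ holds if $6\vartheta\le c_0/16$, and we fix $\vartheta$ accordingly. We obtain $Q\asymp R_0^3$ and $r^3U\le C$ on $[2R_0,R/2]$. Together with \eqref{gauss} and the monotonicity of $Q$, this gives \eqref{aver}.

It remains to estimate $U(R/2)$. Let $H=\ln(Q^2U)-Q/r-r^2U$. A direct computation gives
\[
rH'=\Big(\frac{2r}Q-1\Big)rUF+(1-r^2U)\Big(\kappa-\frac Fr\Big).
\]
Thus $|H'|\le C\kappa r+C\kappa r^2/Q$ on $[1,R/2]$. By \eqref{gauss} and $\kappa R^3\le1$, the integral of the right-hand side is bounded. Hence $H(R/2)=H(1)+O(1)=2\ln\kappa+O(1)$. Since $Q/r$ and $r^2U$ are bounded at $r=R/2$, we conclude that $Q^2U\asymp\kappa^2$ at that point.
\end{proof}

\subsection{The fixed point argument}

Set $\eta(r)=\min(1,e^{r-R})$ and
\begin{gather*}
M_1=h^{-1/6}(1+\kappa r),\qquad M_2=\kappa h^{-3/2}r+h^{-1}\eta,\\
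M_3=\kappa h^{-4}r+R^{3/2}\eta+h^{-1/6}R^3\,1_{\{r>R\}}.
\end{gather*}
Let $\mathcal K$ be the set of all $(Q,a,b,k,q)\in C([0,\infty);\R^3)\times\R^4$ such that
\[
|Q_i|\le M_i\min(1,r^2),\qquad \frac a{\kappa h^{-1}},\ \frac b{\kappa h^{-3}},\ \frac k{h^6}\in[h^{1/6},h^{-1/6}],\qquad q\in[\tfrac12,2].
\]
It is convex, and closed for locally uniform convergence.

Fix an element of $\mathcal K$, and let $K,\delta,F_i$ be the corresponding quantities. Then $\delta\le2h^{11/2}$, and the bounds defining $\mathcal K$ give
\begin{align}
&\delta M_3\le2\kappa h^{3/2}r+4h^{-2/3}\eta,\label{dM}\\
&|F_1-\kappa r|\le\tfrac\kappa2\min(r,r^2)&&\text{on }[0,R/2],\label{F1}\\
&|F_3|\le C(h^{-1}+\kappa h^{-3/2}r)&&\text{on }[R,\infty).\label{F3}
\end{align}
They also give
\begin{equation}\label{slopes}
\begin{aligned}
|(KQ)_1|&\le Ch^{-1/3}(1+\kappa r)&&\text{on }[R/2,\infty),\\
|(KQ)_2|&\le C\big(\kappa h^{-3/2}(1+r)+h^{-1}\eta\big)\min(1,r^2)&&\text{on }[0,\infty),\\
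|(KQ)_3|&\le C\big(\kappa h^{-4}(1+r)+R^{3/2}\eta\big)\min(1,r^2)&&\text{on }[0,R]\cup[\kappa^{-2},\infty).
\end{aligned}
\end{equation}

Define $U_2$ on $[0,\infty)$ and $U_3$ on $[0,R]$ by $(\ln U_i)'=-(KQ)_i/r^2$, with $U_2(0)=\vartheta$ and $U_3(0)=3\vartheta$. Extend $U_3$ as a constant beyond $R$. By \eqref{slopes}, both functions are admissible with $1\le r_*\le C$, we have $U_3(R)\asymp1$, and $U_i=U_i(0)(1+O(\sqrt\kappa))$ on $[0,R/2]$. Therefore the associated measures satisfy
\begin{equation}\label{meas}
E_i\asymp e^{-U_i(0)r^2/2},\qquad d\pi_i\asymp re^{-U_i(0)r^2/2}\,dr\qquad\text{on }[0,R/2],\quad i=2,3.
\end{equation}
By \eqref{tail} and \eqref{meas}, the region $r>R/2$ contributes less than any power of $\kappa$ to the integrals over $\pi_2$ and $\pi_3$ that define the parameters below. Moreover, $rU_i(r)\ge2$ for $r\ge C$, and $\eta(s)\le\eta(r)e^{s-r}$ for $s\ge r$. Hence
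\begin{equation}\label{eta}
E_i(r)^{-1}\int_r^\infty\eta\,d\pi_i\le C\eta(r),\qquad i=2,3.
\end{equation}

We now construct a new element $(\wt Q,\wt a,\wt b,\wt k,\wt q)$.

\medskip\noindent\textbf{Step 1. The first droplet.}
On $[0,R/2]$, let $(\wt Q_1,\wt U_1)$ be given by Lemma \ref{first} with $F=F_1$. This is allowed by \eqref{F1}. Let $Q_1^\sharp$ be equal to $\wt Q_1$ on $[0,R/2]$ and to $Q_1$ elsewhere. Then $|Q_1^\sharp|\le M_1\min(1,r^2)$.

\medskip\noindent\textbf{Step 2. The second species.}
Define $\wt Q_2$ by \eqref{formula} with
\[
U=U_2,\qquad F=\kappa r-\wt aQ_1^\sharp+\delta Q_3,
\]
where $\wt a$ is chosen so that $\wt Q_2(0)=0$. That is,
\[
\wt a\int Q_1^\sharp\,d\pi_2=\int(\kappa r+\delta Q_3)\,d\pi_2.
\]
The right-hand side is comparable to $\kappa$ by \eqref{dM} and \eqref{eta}. By \eqref{aver} and \eqref{meas},
\begin{equation}\label{a}
cR_0^{-3}\kappa h^{-1}\le\wt a\le C\kappa h^{-1}.
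\end{equation}
Consequently,
\[
|F-\kappa r|\le C\kappa h^{-7/6}(1+\kappa r)+2\kappa h^{3/2}r+4h^{-2/3}\eta,
\]
and $|F|\le C\kappa h^{-7/6}r$ on $[0,1]$. From \eqref{back}, \eqref{forw} and \eqref{eta} we get
\begin{equation}\label{Q2}
|\wt Q_2|\le C\big(\kappa h^{-7/6}r+h^{-2/3}\eta\big)\min(1,r^2).
\end{equation}
For $r\ge\kappa^{-2}$ we have $F=(1+o(1))\kappa r$, and $r^2U_2(r)$ is large. Thus \eqref{formula} and \eqref{tail} give
\begin{equation}\label{Q2far}
\wt Q_2=-(1+o(1))\kappa r\quad\text{uniformly for }r\ge\kappa^{-2}.
\end{equation}

On $[0,R/2]$ we have $0\le\kappa r+\delta Q_3\le2\kappa r$, and $\wt Q_1$ is increasing. The second expression in \eqref{formula} therefore yields
\[
-C\wt a\,\wt Q_1(r)e^{\vartheta r^2/2}\le\wt Q_2(r)\le C\kappa e^{\vartheta r^2/2}.
\]
We integrate with respect to $\pi_3$ and use \eqref{aver} with $\theta=2\vartheta$, together with \eqref{a}. The result is
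\begin{equation}\label{key}
-CR_0^3\kappa h\le\int_0^R\wt Q_2\,d\pi_3\le C\kappa.
\end{equation}

\medskip\noindent\textbf{Step 3. The interior of the third droplet.}
Define $\wt Q_3$ on $[0,R]$ by \eqref{formula} with $U=U_3$ and
\[
F=\kappa r-\wt bQ_1^\sharp+q\wt Q_2\ \text{ on }[0,R],\qquad F=-R\ \text{ on }(R,\infty).
\]
Then $\wt Q_3(R)=R$. We choose $\wt b$ so that $\wt Q_3(0)=0$, namely
\[
\wt b\int_0^RQ_1^\sharp\,d\pi_3=\int_0^R(\kappa r+q\wt Q_2)\,d\pi_3-RE_3(R).
\]
By \eqref{key}, the right-hand side is positive and comparable to $\kappa$. Hence \eqref{aver} gives
\begin{equation}\label{b}
cR_0^{-3}\kappa h^{-3}\le\wt b\le C\kappa h^{-3}.
\end{equation}
As in Step 2, we deduce that
\begin{equation}\label{Q3in}
|\wt Q_3|\le C\big(\kappa h^{-19/6}r+R\eta\big)\min(1,r^2)\quad\text{on }[0,R].
\end{equation}

\medskip\noindent\textbf{Step 4. The edge of the third droplet.}
On $[R,\kappa^{-2}]$, let $(\wt Q_3,\wt U_3)$ solve \eqref{sc} with $F=F_3$, $\wt Q_3(R)=R$ and $\wt U_3(R)=U_3(R)$. By \eqref{F3}, Lemma \ref{front} applies with $r_1=R$ and $r_2=\kappa^{-2}$. Thus
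\begin{equation}\label{Q3mid}
0<\wt Q_3\le CR^3\ \text{ on }[R,\kappa^{-2}],\qquad\wt Q_3\asymp R^3,\quad r^3\wt U_3\le C\ \text{ on }[2R,\kappa^{-2}].
\end{equation}

\medskip\noindent\textbf{Step 5. The far field of the third species.}
Continue $\wt U_3$ to $[\kappa^{-2},\infty)$ by $(\ln\wt U_3)'=-(KQ)_3/r^2$. By \eqref{slopes} and \eqref{Q3mid}, it is admissible on this interval. Define $\wt Q_3$ there by \eqref{formula} with
\[
U=\wt U_3,\qquad F=\kappa r-bQ_1+\wt q\,\wt Q_2,
\]
choosing $\wt q$ so that $\wt Q_3$ is continuous at $\kappa^{-2}$. This condition reads $\wt Q_3(\kappa^{-2})+\int F\,d\pi=0$. On this interval both $R^3$ and $bM_1$ are $o(\kappa r)$. Hence \eqref{Q2far} gives
\begin{equation}\label{q}
\wt q=1+o(1).
\end{equation}
In particular, $|F|\le C\kappa r$. Using \eqref{forw} for $r\le r_*$ and \eqref{back} for $r\ge r_*$, we obtain
\begin{equation}\label{Q3out}
|\wt Q_3|\le C(R^3+\kappa r)\quad\text{on }[\kappa^{-2},\infty).
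\end{equation}

\medskip\noindent\textbf{Step 6. The far field of the first species.}
Continue $\wt U_1$ to $[R/2,\infty)$ by $(\ln\wt U_1)'=-(KQ)_1/r^2$. By \eqref{slopes} and \eqref{exit}, it is admissible on this interval and is comparable to $\kappa^2R_0^{-6}$ on $[R/2,\kappa^{-2}]$. Thus $r_*\asymp R_0^3/\kappa$. Define $\wt Q_1$ there by \eqref{formula} with
\[
U=\wt U_1,\qquad F=\kappa r-h^2\wt Q_2-\wt k\wt Q_3,
\]
choosing $\wt k$ so that $\wt Q_1$ is continuous at $R/2$. That is,
\[
\wt k\int\wt Q_3\,d\pi=\wt Q_1(R/2)+\int(\kappa r-h^2\wt Q_2)\,d\pi.
\]
The right-hand side is comparable to $R_0^3$ by \eqref{exit} and \eqref{Q2}. Moreover, $\pi([R/2,2R])=o(1)$, and the tail of $\pi$ beyond $\kappa^{-2}$ is negligible by \eqref{tail}. Therefore \eqref{Q3in}, \eqref{Q3mid} and \eqref{Q3out} give $\int\wt Q_3\,d\pi\asymp R^3$. It follows that $\wt k\asymp R_0^3h^6$, so $|F|\le C(R_0^3+\kappa r)$. By \eqref{back},
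\begin{equation}\label{k}
\wt k\asymp R_0^3h^6,\qquad|\wt Q_1|\le C(R_0^3+\kappa r)\quad\text{on }[R/2,\infty).
\end{equation}

\medskip\noindent\textbf{Step 7. Conclusion.}
For small $\kappa$, Lemma \ref{first} and the estimates \eqref{a}--\eqref{k} show that the new element belongs to $\mathcal K$.

Fix such a $\kappa$. The functions $\wt Q_i$ are uniformly Lipschitz on bounded intervals, so the map has relatively compact range. It is also continuous. The initial value problems in Steps 1 and 4 depend continuously on their data. In the other steps, the denominators are bounded away from zero and the measures have uniform tails by \eqref{tail}, so dominated convergence applies. The Schauder-Tychonoff theorem provides a fixed point.

At the fixed point, every forcing term $F$ used above equals the corresponding $F_i$ on the relevant interval. The densities are continuous across the junctions and satisfy $(\ln U_i)'=-(KQ)_i/r^2$. We have thus solved \eqref{ode}, with $|Q|\le C_\kappa r$ and $U_i\ge c_\kappa r^{-1/2}$ for large $r$.

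\subsection{The profile}

The products $K_{ij}K_{ji}$, $i\ne j$, are $h^2a$, $kb$ and $q\delta$, and they tend to zero with $\kappa$. Hence $D^{-1/2}KD^{1/2}$ is a symmetric matrix tending to the identity. It follows that $\B=(KD)^{-1}$ is positive definite and satisfies the last claim of the theorem. From now on, constants may depend on $\kappa$.

Set $V=D^{-1}U$. By \eqref{ode}, $Q'=r^2(\kappa U-rU')$, so
\[
\Delta\ln V=-r^{-2}KQ'=KD(rV'-\kappa V).
\]
Since $Q=O(r^2)$ at the origin, $\ln V$ is locally Lipschitz on $\R^3$ and the equation holds in distributions. Elliptic regularity shows that $V$ is smooth.

Finally, let $S=KQ+\kappa r\one$. Then $|S|\le Cr$ and
\[
S'=\kappa\one+r\B^{-1}(VS),\qquad(\ln V)'=\frac\kappa r\one-\frac S{r^2}.
\]
Suppose that $V_i\ge cr^\sigma$ for all $i$ and large $r$, with $\sigma>-1$. Then $n=(\B S\cdot S)^{1/2}$ satisfies $n'\ge cr^{1+\sigma}n-C$ wherever it is positive. If $r^{1+\sigma}n$ exceeded a sufficiently large constant at some large $r$, then $n$ would grow exponentially from there on. Hence $|S|\le Cr^{-1-\sigma}$.

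Taking $\sigma=-1/2$, we see that $r^{-\kappa}V_i$ has a positive limit at infinity. Taking then $\sigma=\kappa$, we get $rV'-\kappa V=-VS/r=O(r^{-2})$. This proves \eqref{prof}. \qed

\section{Proof of Theorem \ref{main}}

We first observe that \eqref{prof} also has solutions with $N-1$ components. Let $\Pi:\R^3\to\R^{N-1}$ repeat the third coordinate, and let $D_0=\Pi^T\Pi$. It suffices to replace $V$ by $\Pi D_0^{-1}V$, and $\B$ by the sum of $\Pi D_0^{-1}\B D_0^{-1}\Pi^T$ and the orthogonal projection onto $(\operatorname{Im}\Pi)^\perp$. We keep the notation $V,\B$ and define
\[
\al=\begin{pmatrix}\B&-\B\one\\-(\B\one)^T&\one\cdot\B\one\end{pmatrix}.
\]
This matrix satisfies (\textbf{M0}).

Let $x_0=0$ and, for $t<0$, let $\varrho=|x|+L(t)$. By \eqref{prof}, the function \eqref{vbar} satisfies
\begin{equation}\label{vb}
v^*_i\asymp\varrho^\kappa,\qquad|\partial_tv^*|+|\Delta\ln v^*|\le C\varrho^{-2},\qquad|\nabla\ln v^*|\le C\varrho^{-1}.
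\end{equation}
For $\gamma\in(0,\kappa)$, set $\beta=2-\gamma-(3+m)/6\in(0,7/6)$ and
\begin{align*}
\|f\|_\cY&=\|\varrho^\beta f\|_{L^6_{x,t}},\\
\|\phi\|_\cX&=\|\varrho^{-2}\phi\|_\cY+\|\varrho^{-1}\nabla\phi\|_\cY+\|D^2\phi\|_\cY+\|\varrho^\kappa\partial_t\phi\|_\cY.
\end{align*}
The Sobolev embedding, rescaled to the shells $A_j=\{e^{-j-1}\le\varrho<e^{-j}\}$, gives
\begin{equation}\label{emb}
|\phi|+\varrho|\nabla\phi|\le C\varrho^\gamma\|\phi\|_\cX.
\end{equation}

\subsection{The linearized problem}

We use the classical Lyapunov-Perron idea of solving the unstable modes backward in time. No information on their number is needed.

\begin{lemma}\label{inv}
There are $\gamma\in(0,\kappa)$ and a bounded linear operator $\mathcal R_1:\cY\to\cX$, with spaces taken on $\R^3\times(-\infty,0)$, such that $\phi=\mathcal R_1f$ solves
\begin{equation}\label{linear}
\partial_t(v^*\phi)-\B\Delta\phi=f.
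\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. Self-similar variables.}
Let $s=-\ln L(t)$, $y=x/L(t)$, $\Phi(y,s)=\phi(x,t)$ and $g=L^2f$. Then \eqref{linear} becomes
\[
V(\partial_s\Phi+y\cdot\nabla\Phi)+(y\cdot\nabla V-\kappa V)\Phi-\B\Delta\Phi=g,
\]
and
\[
\|f\|_\cY^6\asymp\iint e^{6\gamma s}(1+|y|)^{6\beta}|g|^6\,dy\,ds.
\]
Let $\omega=(1+|y|^2)^{-4}$, and let $\mathcal H$ be the Hilbert space with norm $\|\Phi\|_{\mathcal H}^2=\sum_i\int\omega V_i\Phi_i^2\,dy$. The Cauchy problem is well posed in $\mathcal H$, by the variational theory applied to \eqref{linear} on compact subintervals of $t<0$.

We test with $\omega\Phi$. As $|y|\to\infty$, we have
\[
\frac{\operatorname{div}(y\omega V_i)}{\omega V_i}\to\kappa-5,\qquad\frac{|\Delta\omega|}{\omega}+|y\cdot\nabla V-\kappa V|\to0.
\]
Hence, for a sufficiently large ball $B$,
\begin{equation}\label{en}
\frac12\frac d{ds}\|\Phi\|_{\mathcal H}^2+c\int\omega|\nabla\Phi|^2+2\|\Phi\|_{\mathcal H}^2\le C\int_B|\Phi|^2+\int\omega g\cdot\Phi.
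\end{equation}

Let $\mathcal T$ be the time-one map for $g=0$. If initial data tend weakly to zero in the unit ball of $\mathcal H$, the solutions tend to zero in $L^2(B\times(0,1))$ by the Aubin-Lions Lemma. Then \eqref{en} shows that the essential norm of $\mathcal T$ is at most $e^{-2}$. Thus $\mathcal T$ has finitely many spectral values with modulus at least $e^{-1}$. We fix $\gamma\in(0,\kappa)$ such that none has modulus $e^{-\gamma}$.

Let $G_n$ be the value at $s=n+1$ of the solution with source $g$ and zero datum at $s=n$. Since $\omega$ is integrable, \eqref{en} gives
\[
\|G_n\|_{\mathcal H}\le C\|g\|_{L^6(\R^3\times(n,n+1))}.
\]
The resolvent of $e^\gamma\mathcal T$ is analytic near the unit circle, so its Laurent coefficients there decay exponentially. Convolution with these coefficients yields a solution to $\Phi(n+1)=\mathcal T\Phi(n)+G_n$, $n\in\mathbb Z$, which is linear in $f$ and satisfies
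\begin{equation}\label{disc}
\sum_{n\in\mathbb Z}e^{6\gamma n}\|\Phi(n)\|_{\mathcal H}^6\le C\|f\|_\cY^6.
\end{equation}
This defines a solution $\phi$ to \eqref{linear} for all $t<0$.

\medskip\noindent\textbf{Step 2. An estimate up to $t=0$.}
Let $t_0=-1/m$, which corresponds to $s=0$. For $t_0\le t<0$ and large constants $\nu,\Lambda$, set
\[
\zeta=(|x|^m+\Lambda|t|)^{1/m},\qquad\varpi=\zeta^\nu(1+|x|^2)^{-4-\nu/2}.
\]
Testing \eqref{linear} with $\varpi\phi$, we find
\[
\frac d{dt}\sum_i\int\varpi v^*_i\phi_i^2\le\sum_i\int(v_i^*\partial_t\varpi-\varpi\partial_tv^*_i)\phi_i^2+C\int|\Delta\varpi||\phi|^2+2\int\varpi f\cdot\phi.
\]
Here $\partial_t\varpi=-\frac{\nu\Lambda}m\zeta^{-m}\varpi$ and $|\Delta\varpi|\le C\nu^2(\zeta^{-2}+1)\varpi$. Since $\zeta\le C\Lambda^{1/m}\varrho$, we have by \eqref{vb}
\[
\Lambda\zeta^{-m}v_i^*\ge c\,|\partial_tv_i^*|,\qquad\Lambda\zeta^{-m}v^*_i\ge c\Lambda^{2/m}\zeta^{-2}.
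\]
We first choose $\nu$ large, to absorb $\partial_tv^*$. We then choose $\Lambda$ large, to absorb $\Delta\varpi$ where $\zeta\le1$. Where $\zeta\ge1$ the function $v^*$ is bounded below, and the remaining term is handled by Gronwall's Lemma. We obtain
\[
\int_{t_0}^0\!\!\int\varpi\zeta^{-2}|\phi|^2\le C\|\Phi(0)\|_{\mathcal H}^2+C\int_{t_0}^0\!\!\int\varpi\zeta^2|f|^2.
\]

Let $f_j=e^{-2j}|A_j|^{-1/6}\|f\|_{L^6(A_j)}$, so that $\|f\|_\cY^6\asymp\sum_je^{6\gamma j}f_j^6$. By H\"older's inequality on each shell, the last integral is at most $C\sum_je^{-2|j|}f_j^2$. On $A_0\cup A_1\cup A_2$, equation \eqref{linear} is uniformly parabolic with Lipschitz leading coefficients. The interior $L^6$ estimate therefore gives
\[
\|\phi\|_{W^{2,1}_6(A_1)}\le C\|\Phi(0)\|_{\mathcal H}+C\sum_je^{-|j|}f_j.
\]
We apply this estimate to $\phi(e^{-n}x,e^{-mn}t)$, which solves the same equation with source $e^{-2n}f(e^{-n}x,e^{-mn}t)$. We multiply by $e^{\gamma n}$ and take the $\ell^6$ norm in $n$. Since $\gamma<1$, \eqref{disc} and Young's inequality yield $\|\phi\|_\cX\le C\|f\|_\cY$.
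\end{proof}

\subsection{The nonlinear problem}

We look for a solution with
\[
u_i=\varepsilon v_i\quad(i<N),\qquad u_N=1-\varepsilon\one\cdot v,
\]
and we divide the time variable by $\varepsilon$. Write
\[
(\J*u)_i-(\J*u)_N=j_i(x)+\varepsilon(\wt\J*v)_i,
\]
where $j$ and $\wt\J$ are smooth and independent of $\varepsilon$. Let $\xi_i$ be equal to $w_i-w_N$ up to an additive constant. Then \eqref{syst} is satisfied provided that
\begin{equation}\label{red}
\partial_tv=\B\Delta\xi,\qquad\partial_{\mathbf n}\xi=0,\qquad v=e^{\xi+j+\psi},\qquad\psi=\ln(1-\varepsilon\one\cdot v)\one+\varepsilon\,\mathcal Cv,
\end{equation}
where $\mathcal Cv=\wt\J*v-(\wt\J*v)(0,0)$.

From now on, all spaces are taken on $\Omega\times(-1,0)$. Let $\chi\in C_c^\infty(\Omega)$ be equal to $1$ near the origin, and set
\[
\hat\xi=\chi(\ln v^*-j),\qquad\hat v=e^{\hat\xi+j},\qquad f_0=\B\Delta\hat\xi-\partial_t\hat v.
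\]
Near the origin, $\hat v=v^*$ and $f_0=-\B\Delta j$. Hence $f_0$ is bounded, by \eqref{vb}. With $\xi=\hat\xi+\phi$ we have $v=\hat ve^{\phi+\psi}$, and the first equation in \eqref{red} becomes
\begin{equation}\label{pert}
\mathcal L\phi:=\partial_t(\hat v\phi)-\B\Delta\phi=f_0-\partial_t\big[\hat v(e^{\phi+\psi}-1-\phi)\big].
\end{equation}

\medskip\noindent\textbf{Step 1. An approximate inverse.}
Let $\chi_1+\chi_2=1$ be a smooth partition of unity in $x$, and let $\wt\chi_i$ be equal to $1$ on the support of $\chi_i$. We require that $\wt\chi_1$ be supported in the interior of $\{\chi=1\}$, that $\wt\chi_2$ vanish near the origin, and that $\wt\chi_2=1$ near $\partial\Omega$. Let $v^\flat$ be a Lipschitz function with components bounded below by a positive constant, equal to $\hat v$ on the support of $\wt\chi_2$. Let $\mathcal R_2:L^6\to W^{2,1}_6$ solve the Neumann problem for $\partial_t(v^\flat\,\cdot)-\B\Delta$ with zero datum at $t=-1$. Then
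\[
\mathcal Rf=\wt\chi_1\mathcal R_1(\chi_1f)+\wt\chi_2\mathcal R_2(\chi_2f)
\]
is bounded from $\cY$ to $\cX$ and satisfies the Neumann condition.

Moreover, $\mathcal L\mathcal Rf=f+\mathcal Sf$, where $\mathcal Sf$ consists of first-order commutators supported away from the origin. By \eqref{emb}, $\|\mathcal Sf\|_{L^\infty}\le C\|f\|_\cY$. Thus, for $I=(-\tau,0)$,
\begin{equation}\label{small}
\|1_I\mathcal Sf\|_\cY\le C\tau^{1/6}\|f\|_\cY,\qquad\|1_If_0\|_\cY\le C\tau^{1/6}.
\end{equation}

\medskip\noindent\textbf{Step 2. The space for $\psi$.}
Let $\cZ$ be the Banach space with norm
\[
\|\psi\|_\cZ=\|\varrho^{-\gamma}\psi\|_{L^\infty}+\|\varrho^{-2}\psi\|_\cY+\|\varrho^\kappa\partial_t\psi\|_\cY.
\]
It is a Banach algebra, up to an equivalent norm, and it contains $\cX$ by \eqref{emb}. Since $\gamma<\kappa$, we have $\varrho^{\kappa-2}\in\cY$. By \eqref{vb}, it follows that $\hat v\in\cZ$ and that $\psi\mapsto\partial_t(\hat v\psi)$ is bounded from $\cZ$ to $\cY$.

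The operator $\mathcal C$ is bounded on $\cZ$. Indeed, $|x|^{-\beta-\kappa}\in L^{6/5}(\Omega)$, so
\[
\|\partial_tv\|_{L^6(-1,0;L^1(\Omega))}\le C\|v\|_\cZ.
\]
This bounds $\partial_t\mathcal Cv$ in $L^6$ and shows that $\wt\J*v$ has a limit at $t=0$. It also gives
\[
|\mathcal Cv|\le C(|x|+|t|^{5/6})\|v\|_\cZ\le C\varrho\|v\|_\cZ.
\]

\medskip\noindent\textbf{Step 3. Contraction.}
Given $(f,\psi)\in\cY\times\cZ$, set $\phi=\mathcal Rf$ and $v=\hat ve^{\phi+\psi}$, and define
\begin{align*}
f^{\rm new}&=1_I\Big(f_0-\mathcal Sf-\partial_t\big[\hat v(e^{\phi+\psi}-1-\phi)\big]\Big),\\
\psi^{\rm new}&=\ln(1-\varepsilon\one\cdot v)\one+\varepsilon\,\mathcal Cv.
\end{align*}
We use the norm $\|f\|_\cY+\varepsilon^{-1/2}\|\psi\|_\cZ$ and work on the closed ball of radius $r\le1$. By Step 2 and \eqref{small}, the map has Lipschitz constant at most $C(\tau^{1/6}+r+\varepsilon^{1/2})$ on this ball. The image of the origin has norm at most $C(\tau^{1/6}+\varepsilon^{1/2})$. Choosing first $r$, and then $\tau$ and $\varepsilon$, small enough, we obtain a fixed point.

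At the fixed point, \eqref{pert} and \eqref{red} hold on $\Omega\times I$. Since $\phi$ and $\psi$ are bounded, $v_i\asymp\varrho^\kappa$. Also, $u_N\ge1/2$ for small $\varepsilon$.

\medskip\noindent\textbf{Step 4. Smoothness.}
For times in compact subsets of $I$, the function $\xi$ belongs to $W^{2,1}_6$ and $v$ is bounded below. By \eqref{red}, $v$ is a smooth function of $\xi+j+\varepsilon\,\mathcal Cv$, and
\[
\partial_t\xi=\Big(\operatorname{diag}(v)^{-1}+\frac{\varepsilon\,\one\otimes\one}{1-\varepsilon\one\cdot v}\Big)\B\Delta\xi-\varepsilon\,\wt\J*(\B\Delta\xi).
\]
The coefficients are H\"older continuous. After one integration by parts, the last term is a smooth integral operator applied to $\nabla\xi$. Repeated use of the Schauder estimates shows that $\xi$ and $v$ are smooth on $\overline\Omega\times I$.

We take the initial time to be $-\tau/2$ and return to the original time variable. This gives a classical solution satisfying \eqref{rate} with $T=\varepsilon\tau/2$. \qed

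\section{Proof of Theorem \ref{twoD}}

The argument uses a logarithmic interpolation inequality of Br\'ezis-Gallou\"et type; related estimates for binary mixtures appear in \cite{GGG}. Constants depend only on the quantities listed in the statement.

\medskip\noindent\textbf{Step 1. The chemical potential.}
The energy is bounded on $\mathbf G$-valued functions, and $\frac d{dt}\mathcal E=-(\al\nabla w,\nabla w)$. Hence $\int_0^T\|\nabla w\|^2dt\le C$. Set
\[
z=\partial_t\ln u,\qquad\zeta=\PP z=\partial_tw+\PP\J*\partial_tu,\qquad X=\sum_i\int_\Omega u_iz_i^2\,dx\ge\|\partial_tu\|^2.
\]
Testing the equation with $\partial_tw$, we find
\[
\frac12\frac d{dt}(\al\nabla w,\nabla w)+X=-(\al\nabla w,\nabla\J*\partial_tu)\le\frac12X+C\|\nabla w\|^2.
\]
It follows that $\|\nabla w(t)\|\le C$ for $t\ge\tau/2$, and that $\int_{\tau/2}^TX\,dt\le C$.

For every vertex $e_i$ of $\mathbf G$ we have $(w,u-e_i)\ge-C$. By Poincar\'e's inequality,
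\[
\overline w_i-\overline w\cdot\overline u\le C(1+\|\nabla w\|).
\]
If $\overline w_i$ is the largest component of $\overline w$, the left-hand side is at least $m_0(\max_l\overline w_l-\min_l\overline w_l)$, since mass is conserved. Thus $\|w(t)\|_{H^1}\le C$ for $t\ge\tau/2$.

Since $\max_iu_i\ge1/N$ at every point, we have
\begin{equation}\label{logw}
|\ln u|\le C(1+|w|).
\end{equation}
Consequently, at each time $t\ge\tau/2$, all the $u_i$ are bounded below by a constant on at least half of $\Omega$. Poincar\'e's inequality then gives
\begin{equation}\label{poin}
\|\zeta\|_{H^1}^2\le C(\|\nabla\zeta\|^2+X).
\end{equation}

\medskip\noindent\textbf{Step 2. The time derivative.}
Since $u\cdot z=0$, we have $z=\zeta-(u\cdot\zeta)\one$, so $|z|\le C|\zeta|$. Differentiating $X$, we get
\[
X'=-2(\al\nabla\partial_tw,\nabla\zeta)-\sum_i\int_\Omega u_iz_i^3\,dx\le-c\|\nabla\zeta\|^2+CX+\sum_i\int_\Omega u_i|z_i|^3\,dx.
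\]
Let $Y=e^2+\|\zeta\|_{H^1}$ and $p=\ln Y$. In dimension two, $\|\zeta\|_{L^{p+2}}\le C\sqrt p\,Y$. By H\"older's inequality, for every $\sigma>0$,
\begin{align*}
\sum_i\int_\Omega u_i|z_i|^3\,dx&\le CX^{1-1/p}\|\zeta\|_{L^{p+2}}^{1+2/p}\le C(e+X)Y\sqrt{\ln Y}\\
&\le\sigma Y^2+C_\sigma(e+X)^2\ln(e+X).
\end{align*}
The last inequality follows by distinguishing the cases $Y\le(e+X)^2$ and $Y>(e+X)^2$. Choosing $\sigma$ small and using \eqref{poin}, we arrive at
\[
\frac d{dt}\ln\ln(e+X)\le C(e+X)\qquad\text{for }t\ge\tau/2.
\]

By Step 1, for every $t\ge\tau$ there is $t'\in(t-\tau/2,t)$ with $X(t')\le C$. Integrating from $t'$ to $t$, we obtain $X(t)\le C$. Then $\|\Delta w(t)\|\le C$, so $w$ is bounded in $H^2(\Omega)\hookrightarrow L^\infty(\Omega)$ uniformly for $t\ge\tau$. The conclusion follows from \eqref{logw}. \qed

\end{document}
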